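# The Exact Duality Groups of N=2 Supersymmetric Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full quantum monodromy group of pure N=2 Yang-Mills theory for every simple gauge group. It is a congruence group, obtained by extending a product of two simply laced Weyl groups (taken modulo sign for $E_8$) by the level-two group of the lattice of particle charges. We give a finite test for membership, a formula for the index in $Sp(2r,\mathbb Z)$, and the complete set of charges that become massless along the singular locus. The index is 4800 for $SU(3)$, 480 for $SO(5)$ and 20 for $G_2$. For simply laced groups everything is derived from the geometry of the simple singularities. For the other groups we use the standard weak-coupling description of the singular locus as input.

## 1. Introduction

The low energy theory of pure N=2 Yang-Mills theory, with simple gauge group $G$ of rank $r$, is an abelian gauge theory defined only up to electric-magnetic duality. Transporting the charges around the singular locus in the moduli space produces a group $\Gamma\subset Sp(2r,\mathbb Z)$, the monodromy or duality group. A loop around a locus where a hypermultiplet of charge $\nu$ is massless acts by the transvection

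$$T_\nu x=x+\langle x,\nu\rangle\,\nu , \tag{1}$$

where $\langle\ ,\ \rangle$ is the Dirac pairing. For $G=SU(2)$, Seiberg and Witten [1] found that $\Gamma$ is, up to sign, the congruence group $\Gamma(2)$, or $\Gamma_0(4)$ in another normalization. The modular properties of their solution rest on this fact.

Klemm, Lerche, Theisen and Yankielowicz [2], and Argyres and Faraggi [3], proposed for $SU(n)$ the curves

$$y^2=W(x,u)^2-\Lambda^{2h}. \tag{2}$$

Here $W$ is the $A_{n-1}$ singularity deformed by the Casimirs $u$, and $h=n$ is the Coxeter number. In [2] the proposal was tested on the semiclassical monodromy of $SU(3)$ and conjectured to extend to all A-D-E singularities. With $W$ written in three variables, (2) is the threefold later obtained from string theory [4]. Curves for arbitrary $G$ were given in [5], and the prepotentials have since been derived from instantons [6].

Generators of $\Gamma$ have long been available: for $SU(n)$ from [3,7,8], for $SO(2r+1)$ from [9], and for all $G$ from the work of Hollowood [10]. To our knowledge, the group they generate has not been identified for any $r>1$. The closest results concern one-dimensional slices of the $SU(3)$ and $SU(4)$ moduli spaces, where elliptic curves and groups such as $\Gamma^0(9)$ appear [11,12]. Finite index cannot be taken for granted, since the monodromy group of the mirror quintic has infinite index in $Sp(4,\mathbb Z)$ [13].

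There is a general theory of groups generated by transvections, due to A'Campo, Janssen and others [14], which has been applied to Hitchin systems [15]. It requires the vanishing cycles to form a single orbit. For Yang-Mills theory they form two.

Here we determine $\Gamma$ for all $G$. Let $Q,P$ be the root and weight lattices, and $Q^\vee,P^\vee$ the coroot and coweight lattices. Put

$$L=Q^\vee\oplus Q,\qquad L^*=P^\vee\oplus P,\qquad \langle (g,q),(g',q')\rangle=g\cdot q'-g'\cdot q , \tag{3}$$

so that $L^*$ is dual to $L$. Let $\Gamma_L(k)$ be the group of symplectic maps $\gamma$ with $(\gamma-1)L^*\subset kL$. Our main result is the exact sequence

$$1\to\Gamma_L(2)\to\Gamma\to\overline{\mathcal W}(R_+)\times\overline{\mathcal W}(R_-)\to1 , \tag{4}$$

where the root systems $R_\pm$ are

$$
\begin{array}{c|ccccc}
G& A,D,E& B_r& C_r& F_4& G_2\\ \hline
R_+& G& A_{2r-1}& D_{r+1}& E_6& A_2\\
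R_-& G& A_1& A_{r-1}& A_2& A_2
\end{array} \tag{5}
$$

and $\overline{\mathcal W}$ is the Weyl group $\mathcal W$, except that $\overline{\mathcal W}(E_8)=\mathcal W(E_8)/\{\pm1\}$.

Section 2 fixes the generators. Sections 3 and 4 prove (4), the main step being an extension of Janssen's level-two theorem to two orbits. Section 5 deduces the massless charges and the index.

## 2. Semiclassical Regime

We need to know that the familiar dyons generate all of $\Gamma$. This follows from the embedded $SU(2)$ theories that are visible at weak coupling, an idea used in [3,9,10]. The charges we arrive at are those of [10].

Let $\alpha_i$ be the simple roots, $C_{ij}=\alpha_i^\vee\cdot\alpha_j$ the Cartan matrix, $\Delta_0(u)$ the classical discriminant and $u_h$ the Casimir of highest degree. We use three properties of the $2r$-dimensional local system of charges.

**(i)** The singular locus is the zero set of a weighted homogeneous polynomial $\Delta(u,\Lambda)$, and $\Delta(u,0)$ has the same zeros as $\Delta_0$.

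**(ii)** Away from $\Delta_0=0$ and for small $\Lambda$, there are mutually local W-boson charges $w_\alpha$, linear in the root $\alpha$.

**(iii)** Take a small disc transverse to $\Delta_0=0$ at a generic point, where the $SU(2)$ of the root $\alpha$ is classically restored. For small $\Lambda$, uniformly on compact families of discs, it meets the singular locus transversally in two points. The two monodromies are $T_\nu$ and $T_{\nu+w_\alpha}$, where $\langle\nu,w_\beta\rangle=\alpha^\vee\cdot\beta$ for all roots $\beta$. All such charges have integral pairings.

For non-simply laced $G$ we take (i)–(iii) as the physical input. The vanishing cycles of the corresponding curves of [5] are computed in [10].

For the geometries (2) the three properties can be checked directly. Setting $z=W+y$ gives

$$z+\Lambda^{2h}/z=2W(x,u). \tag{6}$$

The fibre over $z$ is a level set of $W$, whose reduced middle homology is the root lattice [16]. The total space is singular when a critical value of $W$ equals $\pm\Lambda^h$. Hence $\Delta$ is the product of two copies of $\Delta_0$ with $u_h$ shifted by $\pm\Lambda^h$, which gives (i).

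The cycle $w_\alpha$ is swept out by $\alpha$ over the circle $|z|=|\Lambda|^h$. Two such cycles can be moved to different radii, which gives (ii).

On the disc in (iii) exactly one critical value $t$ is small, and $\alpha$ shrinks over the two roots of $z^2-2tz+\Lambda^{2h}$. As $t$ runs from $0$ to $\pm\Lambda^h$, these roots collide along one or the other half of the circle. The two vanishing cycles therefore differ by $w_\alpha$. When $t$ is moved to the edge of the disc, one root lies inside the circle and one outside. Each vanishing cycle then lies over an arc that crosses the circle once, so with suitable orientation it meets $w_\beta$ in $\alpha\cdot\beta$. The Picard-Lefschetz formula gives (iii).

We now derive the generators. An eigenvector of a Coxeter element with eigenvalue $e^{2\pi i/h}$ is regular, and all Casimirs except $u_h$ vanish on it. So $\Delta_0$ does not vanish identically on the $u_h$-axis, and by (i) the polynomial $\Delta$ is monic in $u_h$. By the Zariski-van Kampen theorem, the fundamental group of the complement of $\Delta=0$ is then generated by loops in a generic line parallel to that axis.

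All nonzero values of $\Lambda$ are equivalent by scaling. For small $\Lambda$, the singular points on the line lie in small discs around the classical ones. Thus $\Gamma$ is generated by local groups $\langle T_\nu,T_{\nu+w_\alpha}\rangle$, reached along paths at weak coupling.

The fundamental group of the complement of $\Delta_0=0$ is generated by loops around the $r$ walls of the fundamental chamber, and the loops of non-adjacent nodes commute [17]. Let $M_i$ be their monodromies. Let $\Gamma^{(i)}=\langle T_{\nu_i},T_{\nu_i+w_i}\rangle$, with $w_i=w_{\alpha_i}$, be the local group at the $i$-th wall. It contains $M_i$, which is the product of its two generators.

The generic points of each component of $\Delta_0=0$ form a connected set, so any of our discs can be slid to one of the walls. Its local group is therefore conjugate to some $\Gamma^{(i)}$ by a word in the $M_j$. Only finitely many paths and homotopies occur, so one small $\Lambda$ serves for all of them. It follows that the $\Gamma^{(i)}$ generate $\Gamma$. Since every component of the singular locus meets the line, it also follows that every vanishing charge is in the orbit of some $\pm\nu_i$ or $\pm(\nu_i+w_i)$.

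It remains to find $B_{ij}=\langle\nu_i,\nu_j\rangle$. On the nondegenerate plane $\Pi_i$ spanned by $\nu_i$ and $w_i$, the matrix $M_i$ has the double eigenvalue $-1$. On $\Pi_i^\perp$ it is the identity. The projector onto $\Pi_i$ is thus a polynomial in $M_i$.

For non-adjacent $i,j$ this projector commutes with $M_j$, and so it preserves $\Pi_j=\mathrm{im}(M_j-1)$. It sends $\nu_j$ to $\frac12B_{ij}w_i$, which is orthogonal to $\Pi_j$. Hence $B_{ij}=0$.

For adjacent nodes we use $T_{\nu+w}^{-1}\nu=-(\nu+2w)$ and $T_\nu(\nu+w)=-(\nu-w)$, valid when $\langle\nu,w\rangle=2$. They show that a shift $\nu_i\to\nu_i+k_iw_i$ with $k_i\in\mathbb Z$ leaves $\Gamma^{(i)}$ unchanged. The shifts add $k_jC_{ij}-k_iC_{ji}$ to $B_{ij}$. Traverse the Dynkin tree outwards from a long root. Each step $i\to j$ has $C_{ij}=-1$, so $k_j$ can be chosen to make $B_{ij}=0$.

We may now identify $\nu_i=(\alpha_i^\vee,0)$ and $w_i=(0,\alpha_i)$ in (3). The group $\Gamma$ is generated by the transvections in the dyons

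$$d_{i,k}=(\alpha_i^\vee,k\alpha_i),\qquad \langle d_{i,k},d_{j,l}\rangle=l\,C_{ij}-k\,C_{ji}, \tag{7}$$

and any two consecutive values of $k$ suffice for each $i$. As a check,

$$T_{d_{i,0}}T_{d_{i,1}}(g,q)=\big(r_ig,\ r_iq+(g\cdot\alpha_i)\alpha_i\big), \tag{8}$$

with $r_i$ the Weyl reflection. Up to orientation conventions this is the one-loop monodromy [9,10].

## 3. The Duality Groups for Simple G

The two root systems in (5) appear once the values of $k$ are chosen suitably. The pairing (7) equals $2(l-k)$ on a single node and $k-l$ across a simple bond. Across an $m$-fold bond, with $i$ long and $j$ short, it equals $mk-l$.

Colour the nodes by $c_i\in\{0,1\}$, with adjacent nodes coloured differently. We define a basis $S=S_+\cup S_-$ of $L$ as follows.

* For simply laced $G$, take $S_+=\{d_{i,c_i}\}$ and $S_-=\{d_{i,1-c_i}\}$. Bases of this kind are familiar from BPS quivers [18].
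* For $B_r$, $C_r$ and $F_4$, give colour 1 to the short node of the double bond. Let $S_+$ consist of $d_{i,0}$ and $d_{i,1}$ for all long $i$, and $d_{j,c_j}$ for all short $j$. Let $S_-$ consist of $d_{j,1-c_j}$ for all short $j$.
* For $G_2$, with $\alpha_1$ long, take $S_+=\{d_{1,0},d_{2,1}\}$ and $S_-=\{d_{1,1},d_{2,2}\}$.

In each case $\Gamma$ is generated by the $T_s$ with $s\in S$, and the pairings have two properties.

**(a)** All pairings between $S_+$ and $S_-$ are even, and at least one equals $\pm2$.

**(b)** The odd pairings within $S_\pm$ equal $\pm1$, and they are the bonds of the Dynkin diagram $R_\pm$.

In the second case, for instance, $S_+$ consists of two copies of the chain of long nodes, both attached to the end of the chain of short nodes. This gives $A_{2r-1}$, $D_{r+1}$ and $E_6$.

To state the result in matrix form, put $\Omega_{ts}=\langle s,t\rangle$ for $s,t\in S$, and let $\widetilde C$ be the Cartan matrix of $R_+\oplus R_-$. By (a) and (b), $\Omega\equiv\widetilde C$ mod 2. Write a symplectic map $\gamma$ in the basis $S$, and an element $\omega\in\mathcal W(R_+)\times\mathcal W(R_-)$ in the basis of simple roots, as

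$$\gamma=1+X(\gamma)\,\Omega,\qquad \omega=1-Y(\omega)\,\widetilde C . \tag{9}$$

Then $\gamma\in\Gamma_L(k)$ means that the entries of $X(\gamma)$ are integers divisible by $k$.

**Theorem.** *A symplectic map $\gamma$ lies in $\Gamma$ if and only if $X(\gamma)$ is integral and*

$$X(\gamma)\equiv Y(\omega)\pmod 2\quad\text{for some }\omega\in\mathcal W(R_+)\times\mathcal W(R_-). \tag{10}$$

*Moreover, the sequence (4) is exact.*

The matrices in (9) compose according to

$$X(\gamma\gamma')=X+X'+X\Omega X',\qquad Y(\omega\omega')=Y+Y'-Y\widetilde CY', \tag{11}$$

and these laws agree mod 2. For the transvection $T_s$ and for the simple reflection at $s$, both $X$ and $Y$ have a single nonzero entry, equal to 1, at position $(s,s)$. A word in the transvections and the same word in the reflections therefore give the same matrix mod 2. So (10) is necessary, and every $\omega$ occurs.

Two elements of $\Gamma_L(1)$ have the same $X$ mod 2 exactly when they act in the same way on $L^*/2L$, that is, when they differ by an element of $\Gamma_L(2)$. Sufficiency of (10) thus reduces to

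$$\Gamma_L(2)\subset\Gamma , \tag{12}$$

which we prove in the next section.

To obtain (4) we must also find the $\omega$ for which $Y(\omega)$ is even. On each irreducible factor this means that $\omega-1$ maps the weight lattice into twice the root lattice. A nonzero vector in twice the root lattice has squared length at least 8, so $\omega\rho=\pm\rho$ for every root $\rho$. Since the diagram is connected, $\omega=\pm1$. The value $-1$ occurs precisely when the weight and root lattices coincide, which is the case of $E_8$.

## 4. Transvections and the Level-Two Subgroup

For $SU(2)$, (12) follows from Sanov's theorem [19]: the matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate the elements of $\Gamma(2)$ with diagonal entries $\equiv1$ mod 4. These include $\Gamma_L(2)=\Gamma(4)$. From now on $r\ge2$.

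We show first that $\Gamma$ contains $T_v^2$ for every $v\in L$, and then that these squares generate $\Gamma_L(2)$. The first part uses only (a) and the fact that each of $S_\pm$ is connected by pairings $\pm1$.

For orthogonal vectors $a,b$ define

$$E_{a,b}\,x=x+\langle x,a\rangle b+\langle x,b\rangle a . \tag{13}$$

If $b$ and $c$ are orthogonal to $a$, substitution gives

$$T_{a+b}=T_aT_bE_{a,b},\qquad E_{a,b}E_{a,c}=E_{a,b+c}\,T_a^{\langle c,b\rangle},\qquad E_{ka,b}=E_{a,kb}=E_{a,b}^k . \tag{14}$$

The three factors in the first identity commute. We also have $E_{a,b}=E_{b,a}$, $T_{ka}=T_a^{k^2}$ and $\gamma T_a\gamma^{-1}=T_{\gamma a}$.

*Step 1: what one transvection provides.* By (a) and (b) we can choose $f\in S_+$, $b\in S_-$ and $e\in\pm S_+$ with $\langle b,f\rangle=\pm2$ and $\langle e,f\rangle=1$. The plane $U=\mathbb Ze+\mathbb Zf$ is unimodular, so $L=U\oplus L'$ orthogonally. The transvections $T_e$ and $T_f$ generate $SL(U)$, which is therefore contained in $\Gamma$. Write $v'$ for the $L'$-component of $v$, and put

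$$\mathcal D=\{\nu\in L:\ T_\nu\in\Gamma\},\qquad K=\{v\in L:\ E_{e,2v'}\in\Gamma\}. \tag{15}$$

The set $\mathcal D$ is $\Gamma$-invariant. By (14), $K$ is a subgroup of $L$.

Let $\nu\in\mathcal D$, $x=\nu'$ and $m=\gcd(\langle\nu,e\rangle,\langle\nu,f\rangle)$. Acting with $SL(U)$ shows that $m\eta+x\in\mathcal D$ for every primitive $\eta\in U$. Since $T_\eta\in\Gamma$, the element $A_\eta=T_xE_{x,m\eta}$ lies in $\Gamma$. From (14),

$$A_eA_{-e}=T_x^2,\qquad A_eA_fA_{e+f}^{-1}=T_x^{\,1-m^2}. \tag{16}$$

The first relation gives $E_{e,2mx}=A_e^2T_x^{-2}\in\Gamma$, so $m\nu\in K$. If $m$ is even, the two relations together give $T_x\in\Gamma$. In that case $E_{e,mx}\in\Gamma$, so $\frac m2\nu\in K$. This gain of a factor 2 compensates for the even pairings between $S_+$ and $S_-$.

Let $L_\pm$ be the span of $S_\pm$. Define integer-valued linear functions by $\psi_+(v)=\langle v,f\rangle$ on $L_+$ and $\psi_-(v)=\frac12\langle v,f\rangle$ on $L_-$. Since $m$ is even on $L_-$, we have shown that

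$$\psi_\pm(\nu)\,\nu\in K\qquad\text{for all }\nu\in\mathcal D\cap L_\pm . \tag{17}$$

*Step 2: $K=L$.* Suppose not. Then there are a prime $p$ and a nonzero homomorphism $\phi:L\to\mathbb F_p$ vanishing on $K$. Choose a sign $\sigma$ such that $\phi$ is nonzero on $L_\sigma$, and let $\psi$ be $\psi_\sigma$ mod $p$. By (17), $\phi(\nu)\psi(\nu)=0$ for all $\nu\in\mathcal D\cap L_\sigma$.

Consider chains $v_0,\dots,v_k$ in $\mathcal D\cap L_\sigma$ with $\psi(v_0)\ne0$, $\phi(v_k)\neq0$, and all consecutive pairings nonzero mod $p$. Such chains exist, because $S_\sigma$ is connected and $\psi$ is nonzero on $e$ or on $b$, according to the sign. Take a shortest one. Then $k\geq1$, $\phi(v_0)=0$ and $\psi(v_1)=0$. The vector

$$v=T_{v_1}v_0=v_0+\langle v_0,v_1\rangle v_1$$

lies in $\mathcal D\cap L_\sigma$ and has $\psi(v)\ne0$.

If $k=1$, then also $\phi(v)\neq0$, which is impossible. If $k\ge2$, minimality gives $\langle v_0,v_2\rangle\equiv0$ mod $p$, so $v,v_2,\dots,v_k$ is a shorter chain. This too is impossible, and hence $K=L$.

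*Step 3: all squares of transvections.* Conjugating by $SL(U)$ and taking powers, we now have $E_{\eta,2x}\in\Gamma$ for all $\eta\in U$ and $x\in L'$. Let $\Sigma=\{v\in L:\ T_v^2\in\Gamma\}$. The identity

$$T_{\eta+x}^2=T_\eta^2\,T_x^2\,E_{\eta,2x} \tag{18}$$

shows that $\Sigma$ is invariant under translation by $U$.

The translations preserving $\Sigma$ form a $\Gamma$-invariant subgroup of $L$. Adjacent elements of $S_+$ lie in one orbit, because their transvections generate $SL(2,\mathbb Z)$ on their span. Therefore $\Sigma+L_+=\Sigma$.

If $S_-$ has at least two elements, Steps 1 and 2 apply with $S_+$ and $S_-$ exchanged, and give $\Sigma+L_-=\Sigma$. If $S_-=\{b\}$, then $L_-\subset\Sigma$ directly. In both cases $\Sigma=L$.

*Step 4: the squares generate $\Gamma_L(2)$.* This part is classical in substance [14]. We give an Eichler-type proof, because its transitivity statement is needed again below.

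Let $L$ be any nondegenerate symplectic lattice with a unimodular plane $U$. Write $L=U\oplus L'$, and let $N\subset\Gamma_L(2)$ be generated by all $T_v^2$ with $v\in L$. By (14), $N$ contains $E_{a,2c}$ for all orthogonal $a,c\in L$. It also contains the group $\Gamma(2)\subset SL(U)$, which is generated by $T_e^2$, $T_f^2$ and $-1_U=T_f^2T_e^2T_{e+f}^2$. Call $\xi\in L^*$ primitive if $\langle\xi,L\rangle=\mathbb Z$.

**Lemma.** *Let $\xi_0\in L^*$ be primitive, and either contained in $U$ or orthogonal to $U$. Then $N$ is transitive on the primitive vectors in $\xi_0+2L$.*

Let $\xi$ be such a vector. Choose a symplectic basis $e,f$ of $U$ so that $\xi=me+\xi'$ with $\xi'\perp U$. If $\langle\xi',L'\rangle=k\mathbb Z$, then $\gcd(m,k)=1$. Pick $y\in L'$ with $\langle\xi',y\rangle=k$. Then

$$E_{f,2y}\,\xi=(me+2kf)+(\xi'+2my). \tag{19}$$

The new $U$-component is primitive if $m$ is odd, and twice a primitive vector if $m$ is even.

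Suppose $\xi_0\in U$. Then $m$ is odd, and $\Gamma(2)$ moves the new $U$-component to $\xi_0$. In a symplectic basis with $e=\xi_0$, the vector has become $e+2y$ for some $y\in L'$. The map $E_{f,-2y}$ sends it to $e$.

Suppose $\xi_0\perp U$. Then $m$ is even, and in a new symplectic basis the vector has become $\xi=2e+\xi_0+2y$ for some $y\in L'$. Choose $c\in L'$ with $\langle\xi_0,c\rangle=1$. The map $T_c^2$ adds an odd multiple of $c$ to $y$, so we may assume that $\langle\xi_0,y\rangle$ is odd. Choose $j$ with $\langle\xi_0,y\rangle+2j=-1$, and put $\eta=e-jf$. Then

$$T_{y+jf}^2\,\xi=\xi_0+2\eta,\qquad E_{\eta,-2c}\,(\xi_0+2\eta)=\xi_0 , \tag{20}$$

which proves the lemma.

We now show $N=\Gamma_L(2)$ by induction on the rank. The case $L=U$ was treated above. Otherwise, the normal form of a skew matrix gives an orthogonal splitting $L=L_0\oplus(\mathbb Za+\mathbb Zc)$, with $U\subset L_0$ and $\langle a,c\rangle=d$.

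Let $\gamma\in\Gamma_L(2)$. By the lemma with $\xi_0=a/d$, we may multiply $\gamma$ by an element of $N$ so that it fixes $a$. Then $\gamma(c/d)=c/d+2y+2ka$ with $y\in L_0$ and $k\in\mathbb Z$. The map $T_a^{2k}E_{a,2y}\,\gamma$ fixes both $a$ and $c$, so it belongs to $\Gamma_{L_0}(2)$. By induction it lies in $N$.

Steps 3 and 4 give (12), and the theorem is proved.

## 5. Massless Charges and Indices

Call $\nu$ a vanishing charge if it is the charge of the massless hypermultiplet at a generic point of the singular locus, transported to the base point along some path. By Section 2, the vanishing charges form the orbit of $\pm S$. Let $r\ge2$, and regard the roots of $R_\pm$ as vectors of $L$, with $S_\pm$ as simple roots.

Suppose $R_\pm$ has rank at least two. Then its vanishing charges are exactly the $\nu\in L$ satisfying

$$\langle\nu,L\rangle=\mathbb Z,\qquad \nu\equiv\rho\pmod{2L}\quad\text{for a root }\rho\text{ of }R_\pm . \tag{21}$$

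Indeed, $\Gamma$ acts on $L/2L$ through the two Weyl groups, each of which is transitive on its roots. Every $s\in S_\pm$ lies in a unimodular plane, so the lemma supplies all primitive vectors in $s+2L$.

The only remaining case is $R_-=A_1$ for $G=B_r$, including $C_2=B_2$. Here $S_-=\{b\}$ with $b=(\alpha_r^\vee,0)$. The vector $b/2$ is primitive in $L^*$. It is orthogonal to the unimodular plane spanned by $(\alpha_{r-1}^\vee,0)$ and $(0,\alpha_{r-1}+\alpha_r)$, so the lemma applies to it.

Label the chain $S_+$ as $s_j=\epsilon_j-\epsilon_{j+1}$, with $s_{r-1}=d_{r-1,1}$ and $s_r=d_{r,1}$. Modulo 2, the vector $b/2$ pairs with the $s_j$ as the weight $\epsilon_r$ does. Also, $T_b$ acts trivially on $b/2+L$ modulo $2L$. The orbit of $b$ therefore consists of the $\nu$ for which $\nu/2$ is primitive in $L^*$ and

$$\nu/2\equiv b/2+\epsilon_j-\epsilon_r\pmod{2L}\quad\text{for some }1\le j\le 2r . \tag{22}$$

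We turn to the index. The lattice $H=Q^\vee\oplus P$ is unimodular, and $\Gamma\subset\Gamma_L(1)\subset Sp(H)=Sp(2r,\mathbb Z)$. For the $SU(n)$ curves (2), $H$ is the integral homology, since the cycles around single cuts supply the weights. With $\kappa=|P/Q|$, we will show that

$$[Sp(2r,\mathbb Z):\Gamma]=\frac{\kappa^{2r+1}\,|Sp(2r,\mathbb F_2)|}{|\overline{\mathcal W}(R_+)|\,|\overline{\mathcal W}(R_-)|}\prod_{p\mid\kappa,\ p\ \mathrm{odd}}(1-p^{-2r}), \tag{23}$$

where $p$ runs over primes and $|Sp(2r,\mathbb F_2)|=2^{r(2r+1)}\prod_{i=1}^r(1-4^{-i})$.

Consider first the orbit under $Sp(H)$ of the projection $H\to H/L=P/Q$. If $P/Q$ is cyclic, the projection is given by a primitive vector mod $\kappa$, and the orbit has $\kappa^{2r}\prod_{p|\kappa}(1-p^{-2r})$ elements. Otherwise $P/Q=\mathbb Z_2^2$, and the projection is given by two independent vectors mod 2. They are orthogonal, because $L$ contains the Lagrangian summand $Q^\vee$. By Witt's theorem the orbit then has $(2^{2r}-1)(2^{2r-1}-2)$ elements.

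The stabilizer acts trivially on $H/L$ and on its dual $L^*/H$. To an element $\gamma$ of the stabilizer assign the symmetric form $\langle(\gamma-1)x,y\rangle$ mod $\mathbb Z$ on $L^*/H$. This is a homomorphism with kernel $\Gamma_L(1)$. It is onto, because the images of $T_v^m$, with $v\in H$ and $m$ the exponent of $P/Q$, span all symmetric forms. There are $\kappa$ such forms in the cyclic case and 8 in the other. If $\delta\in\{0,1,2\}$ is the number of even invariant factors of $P/Q$, both cases give

$$[Sp(H):\Gamma_L(1)]=\kappa^{2r+1}\prod_{p\mid\kappa,\ p\ \mathrm{odd}}(1-p^{-2r})\prod_{i=r-\delta+1}^{r}(1-4^{-i}). \tag{24}$$

Next split $L=L_1\oplus L_2$ orthogonally, where $L_1$ has odd determinant and $L_2$ has rank $2\delta$ and even pairings. In an adapted basis, the condition for $1+X\Omega$ to be symplectic is $X-X^t=X\Omega X^t$. Modulo 2 it says three things:

* $X_{11}$ describes an element of $Sp(2r-2\delta,\mathbb F_2)$;
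* $X_{12}$ is determined by $X_{11}$ and $X_{21}$;
* $X_{22}$ is determined up to a symmetric matrix.

All these possibilities are realized in $\Gamma_L(1)$, using in turn $T_a$, $E_{a,c}$ and $T_c$ with $a\in L_1$ and $c\in L_2$. Hence

$$[\Gamma_L(1):\Gamma_L(2)]=|Sp(2r-2\delta,\mathbb F_2)|\;2^{4\delta(r-\delta)+\delta(2\delta+1)}=2^{r(2r+1)}\prod_{i=1}^{r-\delta}(1-4^{-i}). \tag{25}$$

Multiplying (24) by (25) and using (4) gives (23). Some values are:

| $G$ | $SU(2)$ | $SU(3)$ | $SO(5)$ | $G_2$ | $SU(4)$ | $F_4$ |
|---|---|---|---|---|---|---|
| index | 12 | 4800 | 480 | 20 | 41287680 | 152320 |

The first entry agrees with [1], since $\Gamma_0(4)$ has index 6 and the monodromy group does not contain $-1$.

For $G=SU(3)$, the example treated in [2], the index factors as $20\cdot80\cdot3$, and each factor has a simple meaning. Modulo 2, an element of $Sp(4,\mathbb Z)$ permutes the six branch points, and it must preserve the roots of $W+\Lambda^3$ and of $W-\Lambda^3$ separately. This gives $720/36=20$. It must also preserve the triality of the electric charge, which gives 80. Finally it must act trivially on $L^*/L=\mathbb Z_3^2$, which gives 3. Every matrix that passes these three tests is the monodromy of a loop in the $(u,v)$ plane.

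For the massless charges of $SU(3)$, write $g=g_1\alpha_1+g_2\alpha_2$ and $q=q_1\alpha_1+q_2\alpha_2$. By (21), $(g,q)$ is a vanishing charge if and only if

$$
\begin{gathered}
(g_1,g_2)\not\equiv(0,0),\qquad (q_1,q_2)\equiv(0,g_2)\ \text{ or }\ (g_1,0)\pmod 2,\\
\gcd(2g_1-g_2,\ 2g_2-g_1,\ 2q_1-q_2,\ 2q_2-q_1)=1 .
\end{gathered} \tag{26}
$$

The two alternatives for $q$ correspond to the two factors $4u^3-27(v\pm\Lambda^3)^2$ of the quantum discriminant.

## 6. Remarks about modularity and discrete symmetries

Since $\kappa L^*\subset H$ and $\kappa H\subset L$, the group $\Gamma$ contains the principal congruence subgroup of level $2\kappa^2$ in $Sp(2r,\mathbb Z)$. The effective couplings thus map the smooth part of the moduli space to the Siegel modular variety of $\Gamma$, and this map lifts to no further covering of that orbifold. For $G_2$, $F_4$ and $E_8$, membership in $\Gamma$ is decided entirely mod 2.

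The group $L^*/L$ is the defect group, which governs the choice of line operators [20]. That monodromies act trivially on it is immediate from (1). The theorem says that the only further constraint is the Weyl group condition (10).

The matrix $T$ called quantum monodromy in [2] arises from rotating the phase of $\Lambda^{2n}$. Up to inversion it acts on the $SU(n)$ charges by $(g,q)\mapsto(g,q+g)$. Our criterion shows which of its powers can be realized at fixed $\Lambda$. All four blocks of $X(T^k)$ with respect to $S_\pm$ have entries $\pm k(C^{-1})_{ij}$, whereas $Y(\omega)$ is block diagonal. The matrix $nC^{-1}$ is integral and has an entry equal to 1. Therefore $T^k\in\Gamma$ exactly when $2n$ divides $k$.

Finally, (21) and (22) classify charges up to transport along arbitrary paths, which may cross walls of marginal stability. They do not determine which of these charges are carried by stable states in a given vacuum.
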